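\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\P{{\bf P}}
\def\B{{\bf B}}
\def\cO{\mathscr{O}}
\def\cX{\mathscr{X}}
\def\bH{\mathbb{H}}
\def\bV{\mathbb{V}}
\def\bW{\mathbb{W}}
\def\lra{\longrightarrow}
\def\setminus{\smallsetminus}
\def\ddb{\partial\bar\partial}
\def\Im{\mathop{\rm Im}\nolimits}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\UU}{U}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}

\begin{document}

\title[Moduli without cusps]{Moishezon Calabi--Yau threefolds: moduli without cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

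\begin{abstract}
We construct simply connected Moishezon threefolds with trivial canonical bundle and $h^{2,1}=1$ whose period space is a compact Shimura curve. They are not rigid, and yet all their one-parameter degenerations have finite monodromy. They are small resolutions of projective threefolds with one terminal point, obtained from fiber products of rational elliptic surfaces by two logarithmic transformations. They are not K\"ahler, and we leave open the existence of a smooth projective example. An appendix explains why the ball quotients that come from automorphisms of Calabi--Yau threefolds always have cusps.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is concerned with degenerations of {\sf Calabi--Yau threefolds}. By this we mean compact, simply connected complex threefolds $Y$ that satisfy the $\ddb$-lemma and for which
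\begin{equation*}
\omega_Y\simeq\cO_Y .
\end{equation*}
The $\ddb$-lemma holds for projective manifolds and, more generally, for Moishezon manifolds (\cite[Corollary~5.23]{DGMS}), such as the small resolutions of projective threefolds. The deformations of $Y$ are unobstructed and depend on $h^{2,1}(Y)$ parameters.

Mirror symmetry, as formulated in~\cite{Mo}, starts from a degeneration of $Y$ with maximally unipotent monodromy on $H^3$. Rohde discovered in~\cite{Ro} nonrigid Calabi--Yau threefolds that have no such degeneration. His threefolds, and those studied afterwards by Garbagnati and van Geemen in~\cite{GG1,GG2,Ga}, have ball quotients as period spaces. These ball quotients still have cusps. Other families with no maximally unipotent point were studied by Cynk and van Straten in~\cite{CS}, and they also have singular members with monodromy of infinite order. Physicists expect in addition that moduli spaces always have points at infinite distance (\cite{OV}), which for the Weil--Petersson metric requires infinite monodromy. The weakest form of all these expectations is the following question.
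\begin{quote}
\emph{Does every deformation class of nonrigid Calabi--Yau threefolds contain a family over the punctured disc whose monodromy on $H^3$ has infinite order?}
\end{quote}
We know of no counterexample in the literature, K\"ahler or not.

Our goal is to show that the answer is negative. The main result, Theorem~\ref{theorem:main}, provides a Moishezon Calabi--Yau threefold $Y$ with
\begin{equation*}
h^{1,1}(Y)=7\qquad\text{and}\qquad h^{2,1}(Y)=1
\end{equation*}
and with the following properties:
\begin{itemize}
\item the periods of the deformations of $Y$ fill the complement of a finite set in a \emph{compact} Shimura curve, attached to the rational quaternion algebra of discriminant~$6$;
\item every family of deformations of $Y$ over the punctured disc has finite monodromy on $H^3$.
\end{itemize}
In particular, $Y$ has no degeneration at infinite distance and no nodal degeneration with a rationally nontrivial vanishing cycle (Corollary~\ref{corollary:degenerations}).

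The result has one limitation. The threefold $Y$ is a small resolution of a projective threefold with a single terminal singular point, but $Y$ itself is \emph{not} K\"ahler (Proposition~\ref{proposition:not-kahler}). We therefore do not answer the question for smooth projective Calabi--Yau threefolds.

Variations of Hodge structure of the right type over compact curves are easy to write down, by twisting those of Deligne and Mostow (\cite{DM}) by Hodge structures with complex multiplication. The difficulty is to realize one of them as the \emph{whole} third cohomology of a smooth threefold. The usual way of confining the periods of all deformations to a ball is to use an automorphism of order $3$ or $4$, and we show in Appendix~\ref{section:automorphisms} that such an automorphism always forces a cusp. We need instead a symmetry that acts on $H^3(Y,\Q)$ without preserving the integral lattice.

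In Section~\ref{section:construction}, we start, in the manner of Schoen (\cite{Sc}), from the fiber product of the rational elliptic surfaces
\begin{equation*}
y^2=x^3-3tx+2t^2\qquad\text{and}\qquad v^2=u^3+t(t-\lambda)^3u .
\end{equation*}
The second one has an automorphism $\sigma$ of order $4$. Over $t=\lambda$ and $t=\infty$, this family of abelian surfaces acquires good reduction after extracting a fourth and a third root of the local parameter. Resolving the corresponding quotients would add ruled surfaces over elliptic curves, hence new classes in $H^3$. We avoid this by a logarithmic transformation, which makes the local group actions free and produces two multiple bielliptic fibers (Lemma~\ref{lemma:filling}). This operation goes back to Kodaira (see~\cite[Section~V.13]{BHPV}). Fillings of the same kind, also with multiplicities $3$ and $4$, are used in the recent construction of complex structures on the six-sphere (see~\cite[Section~3]{En}).

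The automorphism $\sigma$ survives only on an open subset of the resulting threefold $Y_\lambda$. However, $H^3(Y_\lambda,\Q)$ can be recovered from this open subset (Proposition~\ref{proposition:cohomology}), so that $\sigma$ still acts on it. In Section~\ref{section:periods}, we compute one period of $Y_\lambda$ and deduce that the Picard--Fuchs equation is the hypergeometric equation of the triangle group $(3,4,4)$. An argument of Rohde, recalled in Section~\ref{section:preliminaries}, then extends this description to all deformations of $Y_\lambda$.

\section{Preliminaries on periods}
\label{section:preliminaries}

The material in this section is known. We work with complex analytic spaces and their usual topology.

\subsection{Deformations}

A {\sf family of Calabi--Yau threefolds} is a proper holomorphic submersion $\cX\to M$ onto a connected complex manifold, all of whose fibers are Calabi--Yau threefolds. A {\sf deformation} of $Y$ is a threefold that can be joined to $Y$ by a finite chain of such families.

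For a Calabi--Yau threefold $Y$, the $\ddb$-lemma gives a Hodge decomposition. The subspace $F^2\subset H^3(Y,\C)$ of the Hodge filtration is isotropic for the cup product $Q$, and $H^3(Y,\C)=F^2\oplus\overline{F^2}$. The Hermitian form
\begin{equation*}
h(\xi,\eta):=i\,Q(\xi,\bar\eta)
\end{equation*}
is therefore nondegenerate on $F^2$. It is positive on the line $F^3$. In a family, the Hodge numbers are constant, and the $F^p$ are holomorphic subbundles that satisfy Griffiths transversality (the proofs in~\cite[Sections~9.3 and~10.2]{Vo} only use the degeneration of the Fr\"olicher spectral sequence).

Small deformations of $Y$ are again Calabi--Yau threefolds, and the Kuranishi space of $Y$ is smooth of dimension $h^{2,1}(Y)$ (\cite[Proposition~3.1 and Theorem~3.3]{ACRT}). The Kuranishi family is complete at all points close to the origin (\cite{Ku}).

\subsection{Threefolds with flat $F^2$}

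We say that $Y$ {\sf has flat $F^2$} if the bundle $F^2$ on its Kuranishi space is preserved by the Gauss--Manin connection. The next lemma is the argument of~\cite[Section~2]{Ro}.

\begin{lemm}
\label{lemma:flat}
If one fiber of a family $\cX\to M$ of Calabi--Yau threefolds has flat $F^2$, all fibers do, and the bundle $F^2$ on $M$ is flat.
\end{lemm}

\begin{proof}
Let $m\in M$ and let $K$ be a smooth connected representative of the Kuranishi space of $\cX_m$, over which the Kuranishi family is everywhere complete. If one fiber over $K$ has flat $F^2$, the bundle $F^2$ is flat near the corresponding point of $K$, hence on $K$ by analytic continuation. By completeness, all fibers over $K$ then have flat $F^2$. Since $\cX$ is induced from $K$ near $m$, the property is both open and closed on $M$, and it implies the flatness of $F^2$ on $M$.
\end{proof}

\subsection{A hypergeometric equation}

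Set $B:=\C\setminus\{0,1\}$ and consider on $B$ the equation
\begin{equation}
\label{eq:hypergeometric}
\lambda(1-\lambda)\varphi''+\Bigl(\frac54-2\lambda\Bigr)\varphi'-\frac29\,\varphi=0 .
\end{equation}
This is the Gauss equation with parameters $(a,b;c)=(\frac13,\frac23;\frac54)$. It is irreducible, because none of $a$, $b$, $c-a$, $c-b$ is an integer. Its solution with exponent $c-a-b=\frac14$ at $\lambda=1$ is
\begin{equation}
\label{eq:solution}
\varphi_1(\lambda):=(\lambda-1)^{1/4}\,{}_2F_1\bigl(\tfrac7{12},\tfrac{11}{12};\tfrac54;1-\lambda\bigr).
\end{equation}
The exponent differences at $0$, $1$, $\infty$ are $\frac14$, $\frac14$, $\frac13$. Schwarz's theory (see~\cite{Yo}) and Takeuchi's list (\cite{Ta}) give the following.

\begin{theo}[Schwarz, Takeuchi]
\label{theorem:schwarz}
The projective monodromy group $\Delta$ of~\eqref{eq:hypergeometric} preserves a round disc in $\P^1$, on which it acts as the cocompact triangle group $(3,4,4)$. The ratio of two independent solutions maps the universal cover of $B$ onto the complement of the elliptic points of $\Delta$ in this disc. The group $\Delta$ is arithmetic, and the associated quaternion algebra is the one over $\Q$ with discriminant $6$.
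\end{theo}

\section{The threefolds $Y_\lambda$}
\label{section:construction}

We now construct the threefolds and compute their topological invariants. We fix $\lambda\in B$ and set
\begin{equation*}
\Sigma:=\{0,1,\lambda,\infty\},\qquad U:=\P^1\setminus\Sigma .
\end{equation*}

\subsection{Two rational elliptic surfaces}

Let $S\to\P^1$ and $T\to\P^1$ be the smooth, relatively minimal elliptic surfaces with Weierstrass equations
\begin{equation*}
S\colon\ y^2=x^3-3tx+2t^2,\qquad\qquad T\colon\ v^2=u^3+t(t-\lambda)^3u .
\end{equation*}
Their $j$-invariants are $1728/(1-t)$ and $1728$, their discriminants are proportional to $t^3(t-1)$ and $t^3(t-\lambda)^9$, and their singular fibers are as follows:
\begin{equation*}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
t&0&1&\lambda&\infty\\ \hline
S&\mathrm{III}&\mathrm{I}_1&\text{smooth}&\mathrm{IV}^*\\
T&\mathrm{III}&\text{smooth}&\mathrm{III}^*&\text{smooth}
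\end{array}
\end{equation*}
Let $A_\lambda\to U$ be the restriction of $S\times_{\P^1}T$ to $U$. It is a smooth family of abelian surfaces. It carries the $3$-form and the automorphism
\begin{equation*}
\Omega:=dt\wedge\frac{dx}{y}\wedge\frac{du}{v},\qquad\qquad
\sigma(t,x,y,u,v):=(t,x,y,-u,iv),
\end{equation*}
which satisfy $\sigma^*\Omega=i\Omega$.

Let $X^0$ be the restriction of $S\times_{\P^1}T$ to $\C\setminus\{\lambda\}$. Both Weierstrass equations are minimal over $\C$, so $dx/y$ and $du/v$ generate the relative dualizing sheaves and $\Omega$ generates the dualizing sheaf of $X^0$. A point of $X^0$ is singular if and only if its images in $S$ and in $T$ are both critical for $t$. There is exactly one such point. It lies over $t=0$ and we denote it by $o$.

\subsection{Multiple fibers}

We complete $X^0$ over $\lambda$ and $\infty$ by means of the following local construction.

Let $D$ be a disc with coordinate $s$ and let $\widetilde D\to D$ be the covering $s=z^m$. Let $P\to D$ and $\widetilde R\to\widetilde D$ be smooth families of elliptic curves. Assume that $\widetilde R$ has an automorphism $\rho$ of order $m$ that preserves the zero section and covers $z\mapsto e^{2\pi i/m}z$. Over the punctured disc $D^*$, the quotient $\widetilde R/\rho$ is a smooth family $R$ of elliptic curves. Write $P_s=\C/(\Z w(s)+\Z w'(s))$, where $w$ and $w'$ are holomorphic on $D$.

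\begin{lemm}
\label{lemma:filling}
The automorphism
\begin{equation*}
g(p,r):=\Bigl(p+\frac{w(s)}m,\ \rho(r)\Bigr)
\end{equation*}
generates a free action of $\Z/m$ on $P\times_D\widetilde R$. The quotient $N$ is a manifold, proper over $D$, and the map
\begin{equation}
\label{eq:gluing}
(p,r)\longmapsto\Bigl(p-\frac{\log z}{2\pi i}\,w(s),\ [r]\Bigr)
\end{equation}
induces an isomorphism $N\vert_{D^*}\simeq P\times_{D}R$.
\end{lemm}

\begin{proof}
For $0<k<m$, the automorphism $g^k$ acts on the first factor by a nonzero translation, hence has no fixed points. The map~\eqref{eq:gluing} does not depend on the branch of $\log z$, because $w$ is a period. It is invariant under $g$, because $g$ adds $2\pi i/m$ to $\log z$. The induced map is an isomorphism on each fiber over $D^*$.
\end{proof}

A translation by a section depending on $z$ changes a translation-invariant relative $1$-form by a multiple of $dz$. We may therefore ignore the translation in~\eqref{eq:gluing} when we pull back $\Omega$.

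\smallskip
\noindent\emph{The fiber over $\lambda$.} We take $s=t-\lambda$, $m=4$, and $P=S\vert_D$. Let $\tau$ be a fourth root of $t$ on $D$. The substitution $u=\tau^2z^6u'$, $v=\tau^3z^9v'$ identifies $T\vert_{D^*}$ with the family $R$ defined by
\begin{equation*}
\widetilde R\colon\ v'^2=u'^3+u',\qquad \rho(z,u',v')=(iz,-u',-iv').
\end{equation*}
The pullback of $\Omega$ to $P\times_D\widetilde R$ is
\begin{equation}
\label{eq:form-lambda}
4\tau^{-1}\,dz\wedge\frac{dx}y\wedge\frac{du'}{v'} .
\end{equation}

\noindent\emph{The fiber over $\infty$.} We take $s=1/t$, $m=3$, and $P=T\vert_D$. In the coordinates $u_1=s^2u$, $v_1=s^3v$, the equation of $P$ is $v_1^2=u_1^3+(1-\lambda s)^3u_1$. The substitution $x=z^{-2}x'$, $y=z^{-3}y'$ identifies $S\vert_{D^*}$ with the family $R$ defined by
\begin{equation*}
\widetilde R\colon\ y'^2=x'^3-3zx'+2,\qquad \rho(z,x',y')=(e^{2\pi i/3}z,\,e^{-2\pi i/3}x',\,y').
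\end{equation*}
The pullback of $\Omega$ to $P\times_D\widetilde R$ is
\begin{equation}
\label{eq:form-infinity}
-3\,dz\wedge\frac{dx'}{y'}\wedge\frac{du_1}{v_1} .
\end{equation}

We let $X_\lambda\to\P^1$ be the compact complex space obtained by gluing these two manifolds $N$ to $X^0$ via~\eqref{eq:gluing}. It depends on the choice of the two periods $w$, but everything below holds for any choice.

\begin{prop}
\label{proposition:projective}
The space $X_\lambda$ is a projective threefold, smooth away from $o$, and $\Omega$ generates its dualizing sheaf.
\end{prop}

\begin{proof}
The forms~\eqref{eq:form-lambda} and~\eqref{eq:form-infinity} are holomorphic and nowhere zero, and $P\times_D\widetilde R\to N$ is \'etale. Only the projectivity remains to be proved.

Let $S'$ be the logarithmic transform of $S$ of order $4$ at $\lambda$ defined by $w$. Near $\lambda$, it is the quotient of $P\times_D\widetilde D$ by $(p,z)\mapsto(p+w/4,iz)$, glued by the first component of~\eqref{eq:gluing}. This is a relatively minimal elliptic surface with Euler number $12$, hence $\chi(\cO_{S'})=1$. By the canonical bundle formula (\cite[Section~V.12]{BHPV}), $-K_{S'}$ is the class of the reduced multiple fiber. Therefore $p_g(S')=q(S')=0$. It follows that $b_1(S')=0$ and that $S'$ carries a line bundle with positive square, so $S'$ is projective (\cite[Sections~IV.2 and~IV.6]{BHPV}).

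Let $\overline S$ be the surface obtained from $S'$ by replacing its part over a disc around $\infty$ with $\widetilde R/\rho$. It is bimeromorphic to $S'$ and has only quotient singularities. These are rational, so $\overline S$ is projective by~\cite[Theorem~2.3]{Ar}. Exchanging the roles of $\lambda$ and $\infty$, we obtain in the same way a projective surface $\overline T$ from $T$.

The two projections of $X^0$ extend to a holomorphic map
\begin{equation}
\label{eq:finite}
X_\lambda\lra\overline S\times_{\P^1}\overline T .
\end{equation}
It is an isomorphism on $X^0$. On each $N$, it is induced by quotient maps for finite groups, so its fibers are finite. Thus~\eqref{eq:finite} is finite and $X_\lambda$ is projective.
\end{proof}

\subsection{The small resolution}
\label{subsection:small}

A fiber of type III consists of two smooth rational curves that are simply tangent at one point. In suitable coordinates at these points, we have $t=a^2-b^4$ on $S$ and $t=c^2-d^4$ on $T$. With $p=a-c$ and $q=a+c$, the equation of $X_\lambda$ at $o$ is
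\begin{equation}
\label{eq:singularity}
pq=b^4-d^4=\ell_1\ell_2\ell_3\ell_4 ,
\end{equation}
where $\ell_1,\dots,\ell_4$ are the linear forms $b\pm d$, $b\pm id$ in some order.

This is an isolated $cA_3$ point, hence a terminal singularity, and it has a well-known small resolution (see also~\cite{KK}): the closure of the graph of the three functions
\begin{equation}
\label{eq:graph}
p/\ell_1,\qquad p/(\ell_1\ell_2),\qquad p/(\ell_1\ell_2\ell_3).
\end{equation}
This closure is covered by four smooth charts $\xi_k\eta_k=\ell_k(b,d)$, where $p=\xi_k\prod_{j<k}\ell_j$ and $q=\eta_k\prod_{j>k}\ell_j$. Its fiber over $o$ is a chain $C_1\cup C_2\cup C_3$ of smooth rational curves. The $k$th function in~\eqref{eq:graph} is a coordinate on $C_k$ and is constant on the other two curves.

\begin{defi}
We denote this resolution of $X_\lambda$ by $Y_\lambda$, and its projection by $f\colon Y_\lambda\to\P^1$.
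\end{defi}

By Proposition~\ref{proposition:projective}, $Y_\lambda$ is a Moishezon manifold on which $\Omega$ is a nowhere vanishing holomorphic $3$-form. By construction, the open subset $f^{-1}(U)$ is biholomorphic to $A_\lambda$.

\begin{rema}
\label{remark:family}
When $\lambda$ moves in a small disc, the $Y_\lambda$ form a smooth proper family that contains the family of the $A_\lambda$ as an open subset. Indeed, the data used in Lemma~\ref{lemma:filling} depend holomorphically on $\lambda$. Near $t=0$, a fourth root of $(t-\lambda)^3$ identifies $T$ with the surface $v^2=u^3+tu$, so that $X_\lambda$ and its resolution are there independent of $\lambda$. All the choices made can be continued along any path in $B$.
\end{rema}

\subsection{Topology}

In this subsection, we write $Y$ and $A$ for $Y_\lambda$ and $A_\lambda$, and cohomology has rational coefficients. For $e\in\Sigma$, we let $Y(e)$ be the preimage of a small closed disc around $e$. It retracts onto $f^{-1}(e)$. We denote by $\Phi$ a smooth fiber of $f$.

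\begin{lemm}
\label{lemma:central-fiber}
The fiber $f^{-1}(0)$ is simply connected, its third cohomology group vanishes, and its Euler number is $12$.
\end{lemm}

\begin{proof}
The chain $C_1\cup C_2\cup C_3$ is simply connected, has no odd cohomology, and has Euler number $4$. Collapsing it in $f^{-1}(0)$ gives a product of two fibers of type III. This product is homeomorphic to $(S^2\vee S^2)^2$, so it is simply connected, has no odd cohomology, and has Euler number $9$. We conclude by van Kampen's theorem and the exact sequence of the pair.
\end{proof}

\begin{prop}
\label{proposition:pi1}
The manifold $Y$ is simply connected, hence is a Calabi--Yau threefold.
\end{prop}

\begin{proof}
The group $\pi_1(A)$ is an extension of $\pi_1(U)$ by $\pi_1(\Phi)$ and it surjects onto $\pi_1(Y)$. Since $Y(0)$ is simply connected, $\pi_1(\Phi)$ has trivial image. Thus $\pi_1(Y)$ is a quotient of
\begin{equation*}
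\pi_1(U)=\langle\gamma_0,\gamma_1,\gamma_\lambda,\gamma_\infty\mid\gamma_0\gamma_1\gamma_\lambda\gamma_\infty=1\rangle .
\end{equation*}
The zero section of $X^0$, which avoids $o$, shows that $\gamma_0$ and $\gamma_1$ have trivial images. The zero section of $P\times_D\widetilde R\to\widetilde D$ gives a disc in $N$ whose boundary winds $m$ times around the center of $D$. Hence $\gamma_\lambda^4$ and $\gamma_\infty^3$ also have trivial images. Since $3$ and $4$ are coprime, $\pi_1(Y)$ is trivial.
\end{proof}

\begin{lemm}
\label{lemma:specialization}
For each $e\in\Sigma$, the restriction map $H^k(Y(e))\to H^k(\Phi)^{\gamma_e}$ is surjective for $k=2$ and injective for $k=3$.
\end{lemm}

\begin{proof}
For $e\in\{\lambda,\infty\}$, the space $Y(e)$ is the quotient by $g$ of a torus bundle over a disc, and $g$ acts on the cohomology of this bundle as the local monodromy or its inverse. The restriction map is therefore bijective in all degrees.

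For $e=1$, the space $Y(e)$ is homeomorphic to the product of a neighborhood of a fiber of type $\mathrm{I}_1$ with a real $2$-torus. The cohomology of a fiber of type $\mathrm{I}_1$ is the invariant part of the cohomology of a nearby fiber, so the map is again bijective, by the K\"unneth formula.

For $e=0$, we have $H^3(Y(0))=0$ by Lemma~\ref{lemma:central-fiber}. By duality, $H^3(Y(0),\partial Y(0))=0$, hence $H^2(Y(0))\to H^2(\partial Y(0))$ is surjective. The map $H^2(\partial Y(0))\to H^2(\Phi)^{\gamma_0}$ is surjective by the Wang sequence.
\end{proof}

Let $\bV$ and $\bW$ be the local systems on $U$ formed by the first cohomology groups of the fibers of $S$ and of $T$, and let $\iota\colon U\hookrightarrow\P^1$ be the inclusion.

\begin{prop}
\label{proposition:cohomology}
We have $H^3(Y)\simeq H^1(\P^1,\iota_*(\bV\otimes\bW))$ and
\begin{equation*}
h^{1,1}(Y)=7,\qquad h^{2,1}(Y)=1 .
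\end{equation*}
Moreover, restriction to $A$ induces an isomorphism
\begin{equation}
\label{eq:interior}
H^3(Y)\simeq\Im\bigl(H^3_c(A)\to H^3(A)\bigr).
\end{equation}
\end{prop}

\begin{proof}
Set $R^k:=R^kf_*\Q$. We have
\begin{equation*}
R^1\vert_U\simeq R^3\vert_U\simeq\bV\oplus\bW,\qquad R^2\vert_U\simeq\Q^{\oplus2}\oplus(\bV\otimes\bW).
\end{equation*}
The loop $\gamma_0$ has eigenvalues $\pm i$ on both $\bV$ and $\bW$, so $\bV\oplus\bW$ has neither invariants nor coinvariants. This gives $H^2(\P^1,R^1)=H^2_c(U,R^1)=0$. By Lemma~\ref{lemma:specialization}, the sheaf $R^3$ embeds into $\iota_*\iota^*R^3$, hence $H^0(\P^1,R^3)=0$. The Leray spectral sequence now gives $H^3(Y)\simeq H^1(\P^1,R^2)$.

By Lemma~\ref{lemma:specialization} again, the map $R^2\to\iota_*\iota^*R^2$ is surjective, and its kernel has finite support. Therefore,
\begin{equation*}
H^3(Y)\simeq H^1(\P^1,\iota_*\iota^*R^2)=H^1(\P^1,\iota_*(\bV\otimes\bW)).
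\end{equation*}
The last group injects into $H^1(U,\bV\otimes\bW)$. By the functoriality of the Leray spectral sequence, $H^3(Y)\to H^3(A)$ is injective. Its Poincar\'e dual $H^3_c(A)\to H^3(Y)$ is then surjective, and~\eqref{eq:interior} follows.

On $\bV\otimes\bW$, the loop $\gamma_0$ has finite order and eigenvalues $1,1,-1,-1$, and $\gamma_1$ acts as the tensor product of a transvection with the identity. The eigenvalues of $\gamma_\lambda$ and $\gamma_\infty$ are primitive roots of unity of respective orders $4$ and $3$. The spaces of local invariants thus have codimensions $2,2,4,4$, and
\begin{equation*}
\chi\bigl(\P^1,\iota_*(\bV\otimes\bW)\bigr)=2\cdot4-(2+2+4+4)=-4 .
\end{equation*}
Since $\gamma_\lambda$ has neither invariants nor coinvariants, this sheaf has no $H^0$ and no $H^2$. We obtain $b_3(Y)=4$, that is, $h^{2,1}(Y)=1$.

All fibers of $f$ other than $f^{-1}(0)$ have Euler number $0$, so the Euler number of $Y$ is $12$ and $b_2(Y)=7$. Finally, $h^{0,2}(Y)=h^{0,1}(Y)=0$ by Serre duality and Proposition~\ref{proposition:pi1}.
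\end{proof}

\section{The period map}
\label{section:periods}

We first determine the variation of Hodge structure of the threefolds $Y_\lambda$ and then treat their arbitrary deformations.

\subsection{The local system}
\label{subsection:local-system}

As $\lambda$ varies in $B$, the punctured lines $U$ form a locally trivial fibration, and so do the torus bundles $A_\lambda$ over them. The spaces
\begin{equation*}
\bH_\lambda:=\Im\bigl(H^3_c(A_\lambda,\Q)\to H^3(A_\lambda,\Q)\bigr)
\end{equation*}
therefore form a local system $\bH$ on $B$. It contains a local system of lattices, the images of the groups $H^3_c(A_\lambda,\Z)$, and Poincar\'e duality on $A_\lambda$ gives it a flat alternating form. By~\eqref{eq:interior} and Remark~\ref{remark:family}, $\bH$ is locally on $B$ the local system of the spaces $H^3(Y_\lambda,\Q)$, and this form is $Q$.

The automorphism $\sigma$ of $A_\lambda$ induces a flat automorphism $J$ of $\bH$. Since $\sigma^2$ acts as $-1$ on $\bV\otimes\bW$, we have $J^2=-1$. Let
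\begin{equation*}
\bH^+\subset\bH\otimes\C
\end{equation*}
be the eigenspace for the eigenvalue $i$. It is a local system of rank $2$, and the class $[\Omega]$ is a holomorphic section of $\bH^+\otimes\cO_B$.

\subsection{The Picard--Fuchs equation}

One period will be enough to find this equation.

\begin{lemm}
\label{lemma:period}
For $\lambda$ near $3/2$, there is a flat family of classes in $H_3(Y_\lambda,\Z)$ on which the integral of $\Omega$ is a nonzero constant multiple of the function $\varphi_1(\lambda)$ defined in~\eqref{eq:solution}.
\end{lemm}

\begin{proof}
For $|t-1|<1$, let $\delta_t\subset S_t$ be the cycle that vanishes at $t=1$. The classical identity $E_4^{1/4}={}_2F_1(\frac1{12},\frac5{12};1;1728/j)$ (see~\cite[Section~5.4]{Za}) shows that
\begin{equation*}
\int_{\delta_t}\frac{dx}y=c_1\,t^{-1/4}\,{}_2F_1\bigl(\tfrac1{12},\tfrac5{12};1;1-t\bigr)
=c_1\,t^{1/4}\,{}_2F_1\bigl(\tfrac7{12},\tfrac{11}{12};1;1-t\bigr)
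\end{equation*}
for a constant $c_1\ne0$. The second equality is Euler's transformation. The integral of $du/v$ over a flat family of nonzero cycles $\varepsilon_t\subset T_t$ is $c_2\,t^{-1/4}(\lambda-t)^{-3/4}$, for a constant $c_2\ne0$.

Consider the path that starts at $1$, follows the segment $[1,\lambda]$, turns once counterclockwise around $\lambda$ on a small circle, and returns to $1$. Transport $\delta_t\times\varepsilon_t$ along this path. Since $\delta_t$ shrinks to a point at both ends, we obtain a map $S^2\times S^1\to X^0\setminus\{o\}\subset Y_\lambda$, whose homology class is flat in $\lambda$.

The function $(\lambda-t)^{-3/4}$ is multiplied by $i$ along the circle, and the contribution of the circle tends to $0$ with its radius. The integral of $\Omega$ over our class is thus, up to sign,
\begin{equation*}
(1-i)\,c_1c_2\int_1^\lambda{}_2F_1\bigl(\tfrac7{12},\tfrac{11}{12};1;1-t\bigr)\,(\lambda-t)^{-3/4}\,dt .
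\end{equation*}
We integrate the series term by term, using
\begin{equation*}
\int_1^\lambda(1-t)^n(\lambda-t)^{-3/4}\,dt=4\,(\lambda-1)^{1/4}\,(1-\lambda)^n\,\frac{n!}{(5/4)_n},
\end{equation*}
and find $4(1-i)c_1c_2\,\varphi_1(\lambda)$.
\end{proof}

\begin{prop}
\label{proposition:picard-fuchs}
Pairing with $[\Omega]$ identifies the dual of $\bH^+$ with the local system of solutions of~\eqref{eq:hypergeometric}. For every $\lambda\in B$, we have
\begin{equation*}
F^2H^3(Y_\lambda,\C)=\bH^+_\lambda ,
\end{equation*}
and the threefold $Y_\lambda$ has flat $F^2$.
\end{prop}

\begin{proof}
The image of the pairing $(\bH^+)^\vee\to\cO_B$ is a local system of rank at most $2$. It contains $\varphi_1$ by Lemma~\ref{lemma:period}, hence all analytic continuations of $\varphi_1$. These span the solutions of~\eqref{eq:hypergeometric}, because this equation is irreducible. This proves the first statement.

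The Wronskian of~\eqref{eq:hypergeometric} does not vanish on $B$, so $[\Omega]$ and $\nabla_{\partial/\partial\lambda}[\Omega]$ form a basis of $\bH^+_\lambda$ for every $\lambda$. Both belong to $F^2$ by Griffiths transversality, and $F^2$ has dimension $2$. This proves the second statement.

The Kuranishi space $K$ of $Y_\lambda$ is a smooth curve. The classifying map to $K$ of the family of Remark~\ref{remark:family} is not constant, because the line $\C[\Omega]$ moves. Its image therefore contains a neighborhood of the origin. On this neighborhood, $F^2$ is the flat subbundle $\bH^+$.
\end{proof}

\subsection{The Shimura curve}

Fix one of our threefolds $Y=Y_{\lambda_0}$ and set
\begin{equation*}
\Lambda:=H^3(Y,\Z)/\text{torsion},\qquad H^+:=F^2H^3(Y,\C)=\bH^+_{\lambda_0}.
\end{equation*}
Let $\B\subset\P(H^+)$ be the set of lines on which $h$ is positive, and let $\Gamma$ be the group of automorphisms of $(\Lambda,Q)$ that commute with $J$. The projection $\Lambda\otimes\R\to H^+$ is an isomorphism of real vector spaces. It identifies $\Gamma$ with an arithmetic, and in particular discrete, subgroup of $\UU(H^+,h)$.

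\begin{theo}
\label{theorem:main}
The manifold $Y$ is a Moishezon Calabi--Yau threefold with $h^{1,1}(Y)=7$ and $h^{2,1}(Y)=1$. It has the following properties.

{\rm(a)} The set $\B$ is a disc and $\Gamma\backslash\B$ is a compact Shimura curve, attached to the quaternion algebra over $\Q$ with discriminant $6$.

{\rm(b)} Let $\cX\to M$ be any family of deformations of $Y$. After parallel transport to $Y$, its monodromy group on $H^3$ is contained in $\Gamma$ and its period map takes values in $\Gamma\backslash\B$.

{\rm(c)} All but finitely many points of $\Gamma\backslash\B$ are periods of deformations of $Y$.

{\rm(d)} Every family of deformations of $Y$ over the punctured disc has monodromy of finite order on $H^3$.
\end{theo}

\begin{proof}
The first sentence was proved in Section~\ref{section:construction}.

(a) Let $G$ be the monodromy group of $\bH$. It preserves $Q$ and commutes with $J$, hence acts on $(H^+,h)$. By Proposition~\ref{proposition:picard-fuchs} and Theorem~\ref{theorem:schwarz}, its image in the automorphism group of $\P(H^+)$ is the triangle group $\Delta$. This group is infinite and discrete, so the nondegenerate form $h$ cannot be definite. Thus $h$ has signature $(1,1)$ and $\B$ is a disc. The only circle preserved by $\Delta$ is its limit set, and $\C[\Omega]$ lies in $\B$. Hence $\B$ is the disc of Theorem~\ref{theorem:schwarz}.

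We saw in Section~\ref{subsection:local-system} that $G$ preserves a lattice in $\Lambda\otimes\Q$. A subgroup of finite index in $G$ therefore preserves $\Lambda$, and so lies in $\Gamma$. It follows that the discrete group $\Gamma$ acts cocompactly on $\B$ and that its image is commensurable with $\Delta$. The quaternion algebra is then given by Theorem~\ref{theorem:schwarz}.

(b) By Proposition~\ref{proposition:picard-fuchs} and Lemma~\ref{lemma:flat}, the bundle $F^2$ is flat on $M$ and on every member of a chain of families that joins $Y$ to a fiber of $\cX$. Parallel transport thus identifies it with $H^+$. The monodromy preserves $\Lambda$, $Q$, and $H^+$. It then also preserves $\overline{H^+}$, hence commutes with $J$ and lies in $\Gamma$. The Hodge structure of a fiber is determined by the line $F^3\subset H^+$, which belongs to $\B$.

(c) By Remark~\ref{remark:family}, we can deform $Y$ along any path in $B$. By Proposition~\ref{proposition:picard-fuchs} and Theorem~\ref{theorem:schwarz}, we reach in this way every point of $\B$ that is not an elliptic point of $\Delta$. The elliptic points form finitely many orbits under any subgroup of finite index in $\Delta$, so their image in $\Gamma\backslash\B$ is finite.

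(d) Let $\gamma\in\Gamma$ be the monodromy. By (b), the period map lifts to a holomorphic map $\wp$ from the upper half-plane to $\B$ such that $\wp(z+1)=\gamma\wp(z)$. By the Schwarz--Pick lemma, the hyperbolic distance from $\wp(z)$ to $\gamma\wp(z)$ tends to $0$ as the imaginary part of $z$ tends to infinity. Hence $\gamma$ is not hyperbolic. A cocompact Fuchsian group has no parabolic elements, so $\gamma$ fixes a point of $\B$. The stabilizer of this point in $\UU(H^+,h)$ is compact and $\Gamma$ is discrete, hence $\gamma$ has finite order.
\end{proof}

\section{Applications and complements}

\subsection{Degenerations}

The {\sf Weil--Petersson form} of a family of Calabi--Yau threefolds is $-i\ddb\log h(\Omega,\Omega)$, where $\Omega$ is any local generator of $F^3$.

\begin{coro}
\label{corollary:degenerations}
Let $\cX\to D$ be a proper holomorphic map from a manifold to a disc, whose restriction to $D^*$ is a family of deformations of $Y$.

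{\rm(a)} The origin is at finite Weil--Petersson distance.

{\rm(b)} If the only singularities of the central fiber are ordinary double points, all vanishing cycles are zero in rational homology.
\end{coro}

\begin{proof}
By Theorem~\ref{theorem:main}(d), the period map lifts, after a finite base change, to a holomorphic map $D^*\to\B$. Such a map extends to a holomorphic map $D\to\B$. The Weil--Petersson form is the pullback of a multiple of the Poincar\'e form of $\B$, and (a) follows.

In the situation of (b), the vanishing classes $\delta_k$ are pairwise orthogonal and the monodromy is $\xi\mapsto\xi\pm\sum_kQ(\xi,\delta_k)\delta_k$. It is unipotent and of finite order, hence trivial. This gives $\sum_kQ(\xi,\delta_k)^2=0$ for every rational class $\xi$, so all $\delta_k$ vanish.
\end{proof}

\subsection{Nonprojectivity}

Finally, we justify the limitation stated in the introduction.

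\begin{prop}
\label{proposition:not-kahler}
For every ordering of the forms $\ell_k$ in~\eqref{eq:singularity}, the manifold $Y_\lambda$ is not K\"ahler.
\end{prop}

\begin{proof}
Assume that $Y_\lambda$ is K\"ahler. Since $h^{2,0}(Y_\lambda)=0$, it has an ample divisor $L$. By~\eqref{eq:finite}, the generic fiber of $f$ is the product of the generic fibers of $\overline S$ and $\overline T$. These curves of genus $1$ are not geometrically isogenous, because exactly one of them has constant $j$-invariant. The group $\Pic\otimes\,\Q$ of their product is therefore generated by pullbacks from the factors. Consequently, $L$ is a rational combination of pullbacks from $\overline S$ and $\overline T$ and of components of fibers of $f$.

Among these divisors, only the four components of $f^{-1}(0)$ can have nonzero degree on the curves $C_k$. Modulo pullbacks, they are all equal up to sign to the component $E$ defined near $o$ by $a=b^2$, $c=d^2$.

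Let $\Pi_k$ be the strict transform of the plane $p=\ell_k=0$ in~\eqref{eq:singularity}. The divisor $\Pi_1+\dots+\Pi_k$ is defined by the ideal $(p,\ell_1\cdots\ell_k)$. It is principal for $k=4$. For $k\le3$, it has degree $-1$ on $C_k$ and degree $0$ on the other two curves, by Section~\ref{subsection:small}. Hence $\sum_j n_j\Pi_j$ has degree $n_{k+1}-n_k$ on $C_k$.

Near the exceptional curves, the divisor of the function $p-(b^2-d^2)$ is the sum of $E$ and of the two divisors $\Pi_k$ that correspond to $b\pm d$. Thus $L$ has the same degrees on the $C_k$ as a combination $\sum_j n_j\Pi_j$ whose four coefficients take at most two values. These coefficients cannot be strictly increasing, which contradicts the ampleness of $L$.
\end{proof}

\appendix

\section{Automorphisms and cusps}
\label{section:automorphisms}

Let $X$ be a nonrigid projective Calabi--Yau threefold with an automorphism that acts on $F^2H^3(X,\C)$ as multiplication by a root of unity of order $3$ or $4$, as in~\cite{Ro,Ga}. The form $h$ has signature $(1,h^{2,1}(X))$ on $F^2$. The following standard computation shows that the corresponding ball quotient is never compact.

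\begin{prop}
\label{proposition:cusps}
Let $(\Lambda,Q)$ be a unimodular symplectic lattice and let $\alpha$ be an isometry such that $\alpha^2+1=0$ or $\alpha^2+\alpha+1=0$. If the form $h$ is indefinite on an eigenspace of $\alpha$, the centralizer of $\alpha$ in the isometry group of $(\Lambda,Q)$ contains a nontrivial unipotent element.
\end{prop}

\begin{proof}
The ring $\Z[\alpha]$ is the ring of integers of $\Q(\sqrt{-n})$, with $n=4$ or $n=3$. It is principal and its different is generated by $\sqrt{-n}$. Therefore $\Lambda$ is a free $\Z[\alpha]$-module and
\begin{equation*}
Q(\xi,\eta)=\Tr\bigl(\kappa(\xi,\eta)/\sqrt{-n}\,\bigr)
\end{equation*}
for a unimodular Hermitian form $\kappa$ with values in $\Z[\alpha]$. Under the identification of $\Lambda\otimes\R$ with an eigenspace, $\kappa$ is a real multiple of $h$, so it is indefinite.

If the rank of $\kappa$ is at least $3$, the rational quadratic form $\kappa(\xi,\xi)$ is indefinite in at least six variables, hence isotropic by Meyer's theorem. If the rank is $2$, the determinant of $\kappa$ is $-1$. Then $\kappa$ has a diagonal form $\langle r,-r\rangle$ over $\Q(\sqrt{-n})$ and is again isotropic. For a nonzero isotropic vector $e\in\Lambda$, the map $\xi\mapsto\xi+\sqrt{-n}\,\kappa(\xi,e)\,e$ is a nontrivial unipotent isometry that commutes with $\alpha$.
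\end{proof}

\begin{coro}
The endomorphism $J$ of $H^3(Y_\lambda,\Q)$ does not preserve the image of $H^3(Y_\lambda,\Z)$. In particular, it is not induced by an automorphism of $Y_\lambda$.
\end{coro}

\begin{proof}
Otherwise, $\Gamma$ would contain a nontrivial unipotent element by Proposition~\ref{proposition:cusps}. This element would be parabolic on $\B$, contrary to Theorem~\ref{theorem:main}(a).
\end{proof}

\end{document}
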